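\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\A}{\mathcal A}
\newcommand{\Gb}{\overline{\Gamma}_k}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{An elementary proof of the Kuo--Trudinger maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the maximum principle of Kuo and Trudinger
for linear elliptic operators with coefficients in a dual G\aa rding
cone, in the full range of exponents. The theory of Hessian equations
is replaced by a volume identity for an obstacle problem in $\rn$ and
the ordinary Sobolev inequality. We also recover the contact set form
of the estimate and its explicit constant.
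\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain in $\rn$ and let
\[
  Lu=\A\cdot D^2u=a^{ij}D_{ij}u,
\]
where $\A=[a^{ij}]$ maps $\Omega$ into the real symmetric matrices.
We are interested in upper bounds for functions
$u\in C^2(\Omega)\cap C^0(\overline\Omega)$ such that
\begin{equation}\label{sub}
  Lu\ge -f\quad\text{in }\Omega,\qquad u\le0\quad\text{on }\partial\Omega.
\end{equation}
For positive $\A$, Aleksandrov and Bakel$'$man bounded $\sup u$ by the
$L^n$ norm of $f/(\det\A)^{1/n}$; see \cite[Chapter 9]{GT}. For the
Laplacian, any $L^q$ norm with $q>n/2$ will do. Kuo and Trudinger
\cite{KT} found a scale of estimates joining these two, and our purpose
is to prove their result by elementary means.

To state it, let $S_k$ be the $k$th elementary symmetric function on
$\rn$, $1\le k\le n$, and put
\[
  \Gamma_k=\{\mu\in\rn \mid S_1(\mu)>0,\dots,S_k(\mu)>0\}.
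\]
We use two classical facts: $\Gamma_k$ is convex, and $S_k=0$ on
$\partial\Gamma_k$; see \cite{Ga} and \cite[Section 1]{CNS}. On the
closure $\Gb$ set $\rho_k=\{S_k/\binom nk\}^{1/k}$. The dual cone and
the dual function on it are
\begin{align*}
  \Gamma_k^*&=\{\lambda\in\rn\mid \lambda\cdot\mu\ge0
     \text{ for all }\mu\in\Gamma_k\},\\
  \rho_k^*(\lambda)&=\inf\{\lambda\cdot\mu/n\mid
     \mu\in\Gamma_k,\ \rho_k(\mu)\ge1\}.
\end{align*}
All of this notation applies to symmetric matrices through their
eigenvalues.

\begin{thm}[Kuo and Trudinger]\label{main}
Suppose that $\A\in\Gamma_k^*$ and $\rho_k^*(\A)>0$ in $\Omega$. Let
$q=k$ if $k>n/2$, and let $q>n/2$ if $k\le n/2$. Then every solution
$u\in C^2(\Omega)\cap C^0(\overline\Omega)$ of \eqref{sub} satisfies
\begin{equation}\label{est}
  \sup_\Omega u\le C\,(\diam\Omega)^{2-n/q}
  \left\|\frac f{\rho_k^*(\A)}\right\|_{L^q(\Omega)},
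\end{equation}
where $C$ depends only on $n$ and $q$.
\end{thm}

No uniform ellipticity is assumed, and examples in \cite{KT} show that
the exponents are optimal. The proof in \cite{KT} compares $u$ with the
solution of a $k$-Hessian equation. That solution comes from the
existence theorem of Caffarelli, Nirenberg and Spruck \cite{CNS}. It is
estimated by Wang's Hessian Sobolev inequality \cite{Wa} and Moser
iteration or, for $k>n/2$, by the theory of Hessian measures \cite{TW1}.
Trudinger's extension to operators with drift \cite{Tr24} takes the
estimate of \cite{KT} as its starting point.

The recent proofs of the Pucci conjecture, which concerns uniformly
elliptic operators, also draw on the nonlinear theory. Hung and Wu
\cite{HW} use \cite{CNS} and the Krylov--Safonov Harnack inequality.
Chen, Trudinger and Wang \cite{CTW} use a Hessian obstacle problem in
a ball, for which they quote a global regularity theorem and a Wolff
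potential estimate. Both papers integrate Hessian operators after a
shift by a multiple of the identity, as we shall.

Our proof needs no existence or regularity theorem for Hessian
equations, and no Hessian Sobolev inequality, Hessian measures or
potential estimates. We add a paraboloid to $u$ and take the least
nonnegative majorant $w$, \emph{on all of $\rn$}, with
$I-D^2w\in\Gb$. As there is no boundary, $w$ is $C^{1,1}$ by comparison
with its own translates. Because of the term $I$, it has compact
support, and an integration by parts then bounds the volume of
$\{w>0\}$ in terms of $f$. The ordinary Sobolev inequality bounds $w$ in
terms of this volume.

The separate devices have precedents. Envelopes whose mass lies on a
contact set are familiar in complex geometry \cite{Be,LN}, and Guedj and
Lu \cite{GL} used them to simplify uniform estimates for the complex
Monge--Amp\`ere equation. The translation argument is standard for
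obstacle problems; see for example \cite{CRS}. The description of
$k$-convexity by linear operators, and its connection with the
$p$-Laplacian, are taken from Trudinger and Wang
\cite[Sections 2 and 4]{TW2}. Our test function is that of the weak
Harnack inequality \cite{Tr67}, and the final iteration is that of De
Giorgi and Stampacchia \cite{St}. What we contribute is their
combination through the volume of $\{w>0\}$, and we prove each of these
steps in the form needed.

In Section 2 we construct $w$ and obtain the volume bound. In Section 3
we estimate $w$ and complete the proof of Theorem \ref{main}. Section 4,
which is not needed for that proof, recovers two refinements from
\cite{KT}.

\section{Reduction to an obstacle problem}

We begin with the linear algebra. Part (i) below is
\cite[Proposition 2.1]{KT}, and for (ii) and (iii) compare \cite{TW2}.

\begin{prop}\label{alg}
Let $A,B$ be symmetric matrices.
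\begin{itemize}
\item[(i)] If $A\in\Gamma_k^*$ and $B\in\Gb$, then $A\ge0$ and
$A\cdot B\ge n\rho_k^*(A)\rho_k(B)\ge0$.
\item[(ii)] If $A\cdot B\ge0$ for every positive definite
$A\in\Gamma_k^*$, then $B\in\Gb$.
\item[(iii)] If $B\in\Gb$ and $|e|=1$, then
$(n-k)\tr B+n(k-1)\,Be\cdot e\ge0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\lambda,\mu$ be the eigenvalues of $A,B$, with orthonormal
eigenvectors $a_i,b_j$.

(i) Since $\Gamma_k$ contains the positive cone, $A\ge0$. We have
$A\cdot B=\sum\lambda_i\mu_j(a_i\cdot b_j)^2$. The matrix
$[(a_i\cdot b_j)^2]$ is doubly stochastic, so by Birkhoff's theorem it
is a convex combination of permutation matrices. For each permutation
$\mu'$ of $\mu$, the definition of $\rho_k^*$ gives
$\lambda\cdot\mu'\ge n\rho_k^*(\lambda)\rho_k(\mu)$.

(ii) Take $a_i=b_i$. As $(1,\dots,1)\in\Gamma_k^*$, positive vectors
are dense in $\Gamma_k^*$, so $\lambda\cdot\mu\ge0$ for all
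$\lambda\in\Gamma_k^*$. Hence no hyperplane separates $\mu$ from the
closed convex cone $\Gb$.

(iii) We may assume that $\mu\in\Gamma_k$ and that its least entry
$\mu_1$ is negative. Let $\nu$ be the mean of the other entries, which
is positive since $S_1(\mu)>0$. By symmetry and convexity,
$(\mu_1,\nu,\dots,\nu)\in\Gamma_k$. Since
\begin{equation}\label{Sk}
  S_k(\mu_1,\nu,\dots,\nu)
  =\frac1k\binom{n-1}{k-1}\nu^{k-1}\{k\mu_1+(n-k)\nu\},
\end{equation}
we get $k\mu_1+(n-k)\nu>0$. Multiplied by $n-1$, this reads
$(n-k)\tr B+n(k-1)\mu_1>0$, and $Be\cdot e\ge\mu_1$.
\end{proof}

Call a continuous function $w$ \emph{admissible} if
\[
  A\cdot D^2w\le\tr A
\]
in the sense of distributions, for every constant positive definite
$A\in\Gamma_k^*$. This condition is local, and it is preserved by
translations, addition of constants and convex combinations. For each
$A$ it says that $w-|x|^2/2$ is superharmonic after a linear change of
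variables. So by the mean value inequality, an infimum of admissible
functions is admissible whenever it is continuous. By (i) and (ii),
applied to a countable dense set of matrices $A$, a function
$w\in C^{1,1}_{\rm loc}$ is admissible if and only if $I-D^2w\in\Gb$
almost everywhere.

\begin{prop}\label{obst}
Let $\varphi\ge0$ have compact support in $\rn$, and suppose that
$\varphi+K|x|^2/2$ is convex for some constant $K$. Then there is an
admissible $w\in C^{1,1}(\rn)$, with compact support, such that
$w\ge\varphi$ and
\begin{equation}\label{vol}
  |\{w>0\}|=\int_{\{w=\varphi>0\}}\rho_k(I-D^2w)^k .
\end{equation}
\end{prop}

\begin{proof}
Let $w$ be the infimum of all admissible majorants of $\varphi$ on
$\rn$. For large $R$, these include $\frac12[(R-x\cdot e)^+]^2$ for
every unit vector $e$. Hence $w=0$ for $|x|\ge R$.

Let $\ell$ be a Lipschitz constant for $\varphi$. If $v$ is an
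admissible majorant, so is $v(x+h)+\ell|h|$. Thus
$w(x)\le w(x+h)+\ell|h|$, so $w$ is continuous and therefore
admissible. It follows that
\[
  \tfrac12\{w(x+h)+w(x-h)+K|h|^2\}
\]
is an admissible majorant of $\varphi$, and so is at least $w(x)$. This
gives $D^2w\ge-KI$ in the sense of distributions. Since also
$\Delta w\le n$, the Hessian of $w$ is bounded, that is,
$w\in C^{1,1}$. By Rademacher's theorem, $w$ is twice differentiable
almost everywhere.

Next we show that
\begin{equation}\label{off}
  S_k(I-D^2w)=0\quad\text{a.e. in }\{w>\varphi\}.
\end{equation}
If not, there is a point $y$ with $w(y)>\varphi(y)$ at which $w$ has a
second order Taylor polynomial $P$ with $I-D^2P$ in the open cone
$\Gamma_k$. Fix $\delta>0$ so small that the polynomials
\[
  Q=P+\delta(2|x-y|^2-r^2)
\]
are admissible. For small $r>0$ we have $Q>\varphi$ in $B_r(y)$, $Q>w$
on $\partial B_r(y)$, and $Q(y)<w(y)$. Replacing $w$ by $\min(w,Q)$ in
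$B_r(y)$ then contradicts the definition of $w$.

Finally, $S_k(I-D^2w)-S_k(I)$ is a linear combination of principal
minors of $D^2w$, of orders $1$ to $k$. Each of these is the Jacobian,
in some of the variables, of a compactly supported Lipschitz map, and so
has integral zero. (For smooth maps a Jacobian is a divergence, and the
Lipschitz case follows by mollification.) Hence
\[
  \int_{\rn}\{\rho_k(I-D^2w)^k-1\}=0 .
\]
On $\{w=0\}$ we have $Dw=0$, so $D^2w=0$ almost everywhere there. We
may therefore restrict the integral to $\{w>0\}$, and \eqref{vol}
follows from \eqref{off}.
\end{proof}

Now let $u$ be as in Theorem \ref{main}. We may assume that
$M=\sup_\Omega u>0$ and, after a translation and a dilation, that
$u(0)=M$ and $\diam\Omega=1$. Thus $|x|\le1$ in $\Omega$. Write
$g=f^+/(n\rho_k^*(\A))$. For $t,\varepsilon>0$ we take as obstacle
\[
  \varphi=\left(\frac{u-t}{\varepsilon}+\frac{|x|^2-1}2\right)^+
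  \ \text{ in }\Omega,\qquad\varphi=0\ \text{ elsewhere}.
\]
It vanishes outside the compact subset $\{u\ge t\}$ of $\Omega$, and
near that set it is the maximum of $0$ and a $C^2$ function. So
Proposition \ref{obst} applies.

At almost every point of $\{w=\varphi>0\}$ we have
$D^2w\ge D^2\varphi$, that is, $I-D^2w\le-D^2u/\varepsilon$. By
Proposition \ref{alg}(i),
\[
  n\rho_k^*(\A)\,\rho_k(I-D^2w)\le\A\cdot(I-D^2w)
  \le-Lu/\varepsilon\le f/\varepsilon
\]
there. From \eqref{vol} and $w\ge\varphi$ we conclude that
\begin{equation}\label{key}
  |\{w>0\}|\le\varepsilon^{-k}\int_{\{u>t\}}g^k,
  \qquad w\ge1\ \text{ on }\{u\ge t+2\varepsilon\}.
\end{equation}
The operator $L$ plays no further part.

\section{Integral estimates}

It remains to show that an admissible function is small when it is
positive only on a small set.

\begin{prop}\label{int}
Let $w\in C^{1,1}(\rn)$ be nonnegative and admissible, with compact
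support, and let $U=\{w>0\}$. If $0<\gamma\le\infty$ and
$1/\gamma>1/k-2/n$, then
\begin{equation}\label{Lg}
  \|w\|_{L^\gamma(\rn)}\le C(n,k,\gamma)\,|U|^{2/n+1/\gamma}.
\end{equation}
\end{prop}

\begin{proof}
By the scaling $w\mapsto r^{-2}w(rx)$ we may assume $|U|=1$. If $k=n$,
put $p=n+1$. If $k<n$, put
\begin{equation}\label{p}
  p=2+\frac{n(k-1)}{n-k},\qquad\text{so that}\qquad
  1-\frac pn=(p-1)\left(\frac1k-\frac2n\right).
\end{equation}
In both cases $p\ge2$ and $\tr B+(p-2)Be\cdot e\ge0$ for $B\in\Gb$,
$|e|=1$. For $k<n$ this is Proposition \ref{alg}(iii), and for $k=n$ we
have $B\ge0$. Taking $B=I-D^2w$ and $e=Dw/|Dw|$, we obtain
\begin{equation}\label{plap}
  \dv(|Dw|^{p-2}Dw)\le(n+p-2)\,|Dw|^{p-2}\chi_U\qquad\text{a.e.}
\end{equation}
Here the vector field is Lipschitz, so its divergence vanishes almost
everywhere on $\{Dw=0\}$, a set containing $\rn\setminus U$.

The hypothesis on $\gamma$ gives $(p-1)/\gamma>1-p/n$. Fix $s\in(0,1)$
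so small that $\beta=p-1-s$ satisfies $\beta/\gamma>1-p/n$, and write
$W=1+w$, $\xi=|Dw|/W$. We multiply \eqref{plap} by $W^{-s}$ and
integrate by parts. By Young's inequality and $W\ge1$,
\[
  s\int_UW^\beta\xi^p\le(n+p-2)\int_UW^{\beta-1}\xi^{p-2}
  \le\frac s2\int_UW^\beta\xi^p+C\int_UW^{\beta-1}.
\]
Thus the function $z=W^{\beta/p}-1\in W_0^{1,p}(U)$ satisfies
\[
  \int_U|Dz|^p\le C\int_UW^{\beta-1}.
\]
Let $\kappa=\max(1,\gamma/\beta)$. Since $1/\kappa>1-p/n$ and $|U|=1$,
the Sobolev inequality \cite[Theorem 7.10]{GT} and H\"older's inequality
give $\|z\|_{L^{\kappa p}}\le C\|Dz\|_{L^p}$. Hence the finite number
$N=\|W\|_{L^{\kappa\beta}(U)}$ satisfies
\[
  N^\beta\le(1+\|z\|_{L^{\kappa p}})^p
  \le C+C\int_UW^{\beta-1}\le C+CN^{(\beta-1)^+}.
\]
As $\beta>0$, it follows that $N\le C$. Since $\gamma\le\kappa\beta$,
this proves \eqref{Lg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
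If $k>n/2$, take $t=\varepsilon=M/3$ in \eqref{key} and $\gamma=\infty$
in \eqref{Lg}. Then
\[
  1\le(\sup w)^{n/2}\le C\,|\{w>0\}|\le CM^{-k}\int_\Omega g^k,
\]
which is \eqref{est}.

If $k\le n/2<q$, we may take $1/\gamma=1/k-1/q$ in \eqref{Lg}. Let
$m(t)=|\{u>t\}|$ and let $G>\|g\|_{L^q(\Omega)}$. By \eqref{key} and
H\"older's inequality,
$|\{w>0\}|\le(G/\varepsilon)^km(t)^{k/\gamma}$. Therefore
\[
  m(t+2\varepsilon)\le\int w^\gamma\le C\,|\{w>0\}|^{1+2\gamma/n}
  \le C\{(G/\varepsilon)^\gamma\,m(t)\}^{1+\theta},
\]
where $\theta=k(2/n-1/q)>0$. With $\sigma=\theta/(\gamma(1+\theta))$
and a large constant $C_1$, the choice $2\varepsilon=C_1Gm(t)^\sigma$
gives
\[
  m\big(t+C_1G\,m(t)^\sigma\big)\le\tfrac12m(t)\qquad(t>0),
\]
and this is trivially true if $m(t)=0$. Put $t_0=G$ and
$t_{j+1}=t_j+C_1Gm(t_j)^\sigma$. Then $m(t_j)\le2^{-j}|B_1|$, so the
$t_j$ increase to a limit $T\le CG$ with $m(T)=0$. Thus $M\le CG$, and
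\eqref{est} follows as $G\downarrow\|g\|_{L^q(\Omega)}$. Since $k$ takes
finitely many values, $C$ can be chosen independent of $k$.
\end{proof}

\section{Refinements}

Following \cite{KT}, the \emph{upper $k$-contact set} $\Omega_k^+$ of $u$
consists of the points $y\in\Omega$ for which some $v\in C^2(\Omega)$,
with $-D^2v\in\Gb$, satisfies $v\ge u$ in $\Omega$ and $v(y)=u(y)$. The
same function $w$ yields the following two sharpenings of \eqref{est},
from Sections 2 and 3 of \cite{KT}. We do not treat the further
expression given there for the constant in terms of the Green's function
of $\Omega$.

\begin{thm}
In Theorem \ref{main}, the norm may be taken over $\Omega_k^+$. If
$k>n/2$, we may at the same time take
\[
  C=\frac1{n(2-n/k)\,\omega_n^{1/k}},\qquad\omega_n=|B_1|.
\]
\end{thm}

\begin{proof}
We keep the notation of Section 2. For the first assertion, it is enough
to show that almost every point $y$ of $\{w=\varphi>0\}$ with
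$I-D^2w(y)\in\Gamma_k$ lies in $\Omega_k^+$. Indeed, only these points
contribute to \eqref{vol}, so \eqref{key} then holds with
$g\chi_{\Omega_k^+}$ in place of $g$. Note that, by Proposition
\ref{alg}(i) and (ii), the matrices in $\Gb$ form a convex cone.

The function $v=t+\varepsilon\{w+(1-|x|^2)/2\}$ satisfies
$-D^2v\in\Gb$ a.e.\ in $\rn$, and $v\ge u$ in $\Omega$. On
$\{w=\varphi>0\}$ we have $v=u$ and $Dv=Du$, and hence $D^2v=D^2u$
almost everywhere. So we may assume that $v-u=o(|x-y|^2)$ and
$-D^2u(y)\in\Gamma_k$. For small $\delta>0$, and then small $r>0$, the
function $v_1=u+\delta|x-y|^2$ satisfies $-D^2v_1\in\Gamma_k$ in
$B=B_r(y)$ and $v_1>v$ on $\partial B$. By mollifying $v$ and adding a
small constant, we obtain a smooth $v_2$ with $-D^2v_2\in\Gb$, and an
$\eta>0$, such that
\[
  v_2>u+2\eta\ \text{ in }\Omega,\qquad
  v_2<v_1-2\eta\ \text{ on }\partial B.
\]
Let $\psi$ be smooth and convex on $\mathbb R$, with $\psi(s)=|s|$ for
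$|s|\ge\eta$, and set
\[
  v_3=\tfrac12\{v_1+v_2-\psi(v_1-v_2)\}\ \text{ in }B,\qquad
  v_3=v_2\ \text{ in }\Omega\setminus B.
\]
Then $v_3\in C^2(\Omega)$. In $B$, the matrix $-D^2v_3$ is a convex
combination of $-D^2v_1$ and $-D^2v_2$ plus a nonnegative matrix, so it
lies in $\Gb$. Also in $B$, we have $v_3=\min(v_1,v_2)$ where
$|v_1-v_2|\ge\eta$, and $v_3\ge v_2-\eta$ elsewhere. Hence $v_3\ge u$
and $v_3(y)=v_1(y)=u(y)$, so that $y\in\Omega_k^+$.

For the second assertion, we replace Proposition \ref{int} by a barrier.
Let $0<\alpha<2-n/k$ and
\[
  b(x)=\frac{1-|x|^\alpha}\alpha-\frac{1-|x|^2}2,
\]
which is positive in $B_1$ and zero on $\partial B_1$. Take $0<t<M$ and
$\varepsilon=\alpha(M-t)$, so that $w(0)\ge\varphi(0)=b(0)$. At a point
$x\ne0$, the matrix $I-D^2b$ has eigenvalues
$|x|^{\alpha-2}(\alpha-1,1,\dots,1)$, and by \eqref{Sk} it is not in
$\Gb$. Proposition \ref{alg}(ii) then provides a positive definite
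$A\in\Gamma_k^*$ such that, near $x$,
\[
  A\cdot D^2(w-b)\le A\cdot(I-D^2b)<0 .
\]
By the strong minimum principle for superharmonic functions, $w-b$ has
no local minimum at $x$. Hence $w\ge b>0$ in $B_1$, and the refined form
of \eqref{key} gives
\[
  \omega_n\,\alpha^k(M-t)^k\le\int_{\Omega_k^+}g^k .
\]
We let $t\to0$ and $\alpha\to2-n/k$, and recall that
$g=f^+/(n\rho_k^*(\A))$.
\end{proof}

\end{document}
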